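\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\MR}{\mathrm{MR}}
\newcommand{\Cen}{\mathrm{Cen}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\sq}{{\cdot 2}}
\renewcommand{\labelenumi}{\alph{enumi})}

\begin{document}

\title{Transversals in mock hyperbolic reflection spaces and the splitting of Frobenius groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in a generic mock hyperbolic reflection space of Morley rank $n$ with lines of Morley rank $k$, the translations are generic in a definable subgroup whenever $n<3k$. Clausen and Tent proved this for $n\leq 2k+1$. We deduce that connected Frobenius groups of odd type, and those of degenerate type with abelian complement, split throughout this range. For simple sharply $2$-transitive groups and for simple bad groups with abelian Borel subgroups we also exclude $n=3k$. Finally, a connected Frobenius group of odd type with nilpotent complement splits unless the additive group of one field embeds definably into the multiplicative group of another.
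\end{abstract}

\section{Introduction}

This paper is about the geometry of involutions in groups of finite Morley rank and its use in proving that Frobenius groups split. Here $H<G$ is a \emph{Frobenius group} if $H$ is proper, nontrivial and malnormal, and it \emph{splits} if $G=N\rtimes H$ for some normal subgroup $N$. Frobenius groups of finite Morley rank are conjectured to split \cite{BN}. Among the possible counterexamples are sharply $2$-transitive groups and bad groups, both of which stand in the way of the Algebraicity Conjecture. See \cite{Po24,Te,Za} for recent accounts.

Clausen and Tent \cite{CT} introduced \emph{mock hyperbolic reflection spaces} in order to treat these cases together. The points form a conjugacy class $Q$ of involutions, collinear points have their product in $Q$, and a \emph{translation} is a product of two points on a line. If $Q$ has Morley rank $n$ and the lines have Morley rank $k$, then the translations form a set of rank $2n-k$. The main rank inequality of \cite{CT} says that this set is generic in a subgroup if $n\leq 2k+1$. It extends the inequality $n>2k$ for non-split sharply $2$-transitive groups \cite[11.71]{BN} and builds on Fr\'econ's elimination of bad groups of rank $3$ \cite{Fr18}. To our knowledge the bound $2k+1$ has not been improved since. We raise its coefficient from $2$ to $3$:

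\begin{theorem}\label{thm:main}
Let $(Q,\Lambda)$ be a generic mock hyperbolic reflection space in a group of finite Morley rank. Let $n=\MR(Q)$, suppose that all lines have Morley rank $k\geq1$, and assume $n\leq 3k$. Then the normal subgroup $N=\langle xy: x,y\in Q\rangle$ is definable and connected, and the following hold.
\begin{enumerate}
\item If $n<3k$, then $\MR(N)=2n-k$, so the translations are generic in $N$.
\item If $n=3k$, then $\MR(N)<2n$.
\end{enumerate}
\end{theorem}

The earlier proofs construct a generic projective plane. For a) we count instead the lines through a given point which meet two given lines. Planes are needed only for b).

A connected Frobenius group of finite Morley rank has \emph{odd type} if its complement contains an involution. Its involutions then form a mock hyperbolic reflection space, and we obtain:

\begin{theorem}\label{thm:odd}
Let $H<G$ be a connected Frobenius group of finite Morley rank and odd type. Let $J$ be its set of involutions and $k$ the Morley rank of the line through a generic pair of involutions.
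\begin{enumerate}
\item If $\MR(J)<3k$ or $\MR(G)\leq 5k$, then $H<G$ splits.
\item If $G$ is simple and sharply $2$-transitive on $G/H$, then $\MR(J)>3k$.
\end{enumerate}
\end{theorem}

The corresponding conditions in \cite{CT} are $\MR(J)\leq 2k+1$ and $\MR(G)\leq 3k+4$. Thus a) is new for every $k\geq3$, and b) for every $k\geq2$.

For nilpotent $H$, splitting is known if no bad field of characteristic $0$ is interpretable \cite[Theorem 1.3]{CT}, and if all Borel subgroups are generous \cite{Za}. Bad fields of characteristic $0$ exist \cite{BHMW}. We reduce the obstruction to a special kind of bad field, of which we know no example:

\begin{theorem}\label{thm:nil}
Let $H<G$ be a connected non-split Frobenius group of finite Morley rank and odd type. Then $H$ is not abelian. If $H$ is nilpotent, then there are interpretable fields $K$ and $L$ of characteristic $0$ and a definable embedding of $K_+$ into $L^*$.
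\end{theorem}

A connected Frobenius group has \emph{degenerate type} if it contains no involutions. Wagner \cite{Wa17} (see also \cite{PW}) showed that a simple group of rank $n$ which is covered by the conjugates of an abelian Frobenius complement of rank $k$ satisfies $n>2k+1$. Clausen and Tent proved splitting for $n\leq2k+1$ without assuming simplicity or covering \cite[Theorem 1.4]{CT}. We extend both results:

\begin{theorem}\label{thm:deg}
Let $H<G$ be a connected Frobenius group of Morley rank $n$ and degenerate type, where $H$ is abelian of Morley rank $k$.
\begin{enumerate}
\item If $n<3k$, then $G=G'\rtimes H$. If moreover $G'$ is solvable, then $G'\cong K_+$ for an interpretable field $K$, and $H$ acts as a subgroup of $K^*$.
\item If $G$ is perfect, then $n>3k$.
\end{enumerate}
\end{theorem}

In particular, a simple bad group with an abelian Borel subgroup of rank $k$ has rank greater than $3k$. For $k=1$ this is Fr\'econ's theorem.

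\section{Transversals in mock hyperbolic reflection spaces}

Let $Q$ be a conjugacy class of involutions in a group $G$. Its elements are called \emph{points}. For distinct points $x,y$ put $\ell_{xy}=\{z\in Q: zxy\in Q\}$. For $X\subseteq G$ write $X^\sq=\{xy:x,y\in X\}$.

\begin{definition}[{\cite[Definition 2.1]{CT}}]\label{def:mock}
Let $\Lambda$ be a $G$-invariant family of subsets of $Q$, called \emph{lines}, each with at least two points. Then $(Q,\Lambda)$ is a \emph{partial mock hyperbolic reflection space} if:
\begin{enumerate}
\item $\lambda=\ell_{xy}$ whenever $x,y$ are distinct points of a line $\lambda$;
\item any two points $x,y$ have a unique \emph{midpoint}, that is, a point $m$ with $x^m=y$;
\item if $\lambda$ is a line and $\lambda^x=\lambda^y$ for distinct points $x,y$, then $\lambda^x=\lambda$.
\end{enumerate}
The word ``partial'' is dropped if any two points lie on a line.
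\end{definition}

\begin{lemma}[{\cite[Lemmas 2.5 and 2.7, Proposition 2.10]{CT}}]\label{lem:basic}
Let $\lambda$ be a line in a partial mock hyperbolic reflection space.
\begin{enumerate}
\item For $x\in\lambda$, the set $\lambda^\sq=x\lambda$ is a uniquely $2$-divisible abelian group inverted by $x$. Hence $\lambda$ is closed under midpoints and under products of three points.
\item If $x\neq y$ are points with $xy\in\lambda^\sq$, then $x,y\in\lambda$.
\item If $z$ is a point outside $\lambda$, then $\lambda\cap\lambda^z=\emptyset$, and no other point takes $\lambda$ to $\lambda^z$.
\item No nontrivial element of $Q^\sq$ centralizes a point.
\end{enumerate}
\end{lemma}

Let $S=\bigcup_{\lambda\in\Lambda}\lambda^\sq$ be the set of \emph{translations}. By b), a nontrivial translation lies in $\lambda^\sq$ for exactly one line $\lambda$, which we call its \emph{axis}.

\begin{definition}
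Let $p$ be a point and let $\pi,\mu$ be lines. A \emph{transversal} of $(p,\pi,\mu)$ is a pair $(x,y)\in\pi\times\mu$ such that $p,x,y$ are three distinct points on a line other than $\pi$ and $\mu$.
\end{definition}

The pairing $p\mapsto xpy$ on a line is classical in reflection geometry; see \cite{Ba}. We use it to turn a second transversal into a relation between translations.

\begin{lemma}\label{lem:mirror}
Let $(x,y)$ be a transversal of $(p,\pi,\mu)$ and put $p^*=xpy$.
\begin{enumerate}
\item $(x,y)$ is a transversal of $(p^*,\pi,\mu)$, and $p=xp^*y$.
\item If $(x',y')$ is a different transversal of $(p,\pi,\mu)$, then $a=x'x$ and $b=yy'$ are nontrivial translations with axes $\pi$ and $\mu$, and $p^*ba\in Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) By Lemma~\ref{lem:basic} a) we have $p^*\in\ell_{xy}$. It differs from $x$ and $y$ because $p$ does.

b) If $x'=x$, then $y$ and $y'$ are both the intersection point of $\ell_{px}$ and $\mu$, so the two transversals agree. Hence $a\neq1$, and likewise $b\neq1$. Since $x',p,y'$ are collinear, $ap^*b=x'py'$ is a point. So is its conjugate $p^*ba$.
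\end{proof}

\section{Reflection spaces of finite Morley rank}

In this section $G$ has finite Morley rank and $(Q,\Lambda)$ is a \emph{generic mock hyperbolic reflection space} in $G$. This means that it is a definable partial mock hyperbolic reflection space, that $Q$ has Morley degree $1$, and that a generic pair of points lies on a line. We put $n=\MR(Q)$ and assume that all lines have rank $k\geq1$. Then $\Lambda$ has rank $2n-2k$, the set of lines through a point has rank $n-k$, and $S$ has rank $2n-k$ and degree $1$; see \cite[Remark 5.3]{CT}.

\begin{convention}
We work with imaginaries in a saturated model and name a small elementary submodel over which the data are defined. We write $\MR(a/B)$ for the rank of $\tp(a/B)$. Rank is additive in groups of finite Morley rank \cite{Po}:
\[ \MR(a,b/B)=\MR(a/B)+\MR(b/B,a). \]
Let $\xi$ be the generic type of $Q$, and let $\xi^m$ be the type of a product of $m$ independent realizations of $\xi$. Then $\xi^2$ is the generic type of $S$, and $\MR(\xi^m)\leq\MR(\xi^{m+1})$. Put $N=\langle Q^\sq\rangle$.
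\end{convention}

The following is the usual stabilizer argument.

\begin{lemma}\label{lem:stab}
If $\xi^{2m+2}=\xi^{2m}$ for some $m\geq1$, then $N$ is definable and connected with generic type $\xi^{2m}$.
\end{lemma}
\begin{proof}
Let $\eta$ be the global nonforking extension of $\xi^{2m}$ and $M$ its stabilizer under left multiplication. Then $M$ is definable and $\MR(M)\leq\MR(\eta)$. Since $\eta$ is invariant under conjugation, $M$ is normal.

If $a\models\xi^2$ and $g\models\xi^{2m}$ are independent, then $ag\models\xi^{2m}$ and $\MR(ag/a)=\MR(\eta)$. Hence $a\in M$. As all points are conjugate, it follows that $xz\in M$ for every point $x$ and every point $z$ generic over $x$. Given points $x,y$, choose $z$ generic over both. Then $xy=(xz)(yz)^{-1}\in M$, so $N\leq M$.

Thus $\eta$ is a generic type of $M$ which is fixed by $M$, and $M$ is connected. Every element of $M$ is a product of two realizations of $\xi^{2m}$, so $M=N$.
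\end{proof}

\subsection{Excluding planes}

The next proposition is essentially \cite[Proposition 5.19]{CT}, which adapts the argument of Fr\'econ \cite{Fr18} and Wagner \cite{Wa17}. We include a proof of the form that we need.

\begin{proposition}\label{prop:plane}
If $n>k$, then $\MR(\xi^3)<3n-3k$.
\end{proposition}
\begin{proof}
Suppose not. Let $(x,y,z)$ be generic in $Q^3$, and put $C=\acl(xyz)$ and $\lambda=\ell_{xy}$. Then $\MR(x,y,z/C)\leq 3k$ and $\MR(y/C,x)=\MR(y/x,yz)=k$. So the stationary type $\sigma=\tp(x/C)$ has rank at most $2k$. Since $n>k$, the point $y$ is the intersection of $\lambda$ with the axis of $yz$. Hence $\MR(\lambda/C,x)=k$.

Let $A$ be the connected component of $\lambda^\sq$ and put $D=\acl(xy,z)\supseteq C$. The set $xA$ is defined over $D$ and has rank $k$ and degree $1$, and $x$ is generic in it over $D$. Take $a\in A$ generic over $x,y,z$ and put $x'=xa$. Then $x'$ and $(x')^x=xa^{-1}$ are also generic in $xA$ over $D$, so they realize $\sigma$. Moreover
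\[ \MR(x'/C,x)=\MR(\lambda/C,x)+\MR(x'/C,x,\lambda)=2k. \]
Therefore $\MR(\sigma)=2k$, and both $x'$ and $(x')^x$ are independent from $x$ over $C$. It follows that conjugation by any realization of $\sigma$ fixes the global nonforking extension of $\sigma$.

Let $\tau=\tp(\lambda/C)$. This is the type of the line through two independent realizations of $\sigma$. It has rank $2k$, since $\MR(x,\lambda/C)=3k$ and $\MR(x/C,\lambda)=\MR(x/D)=k$. Now let $w\models\sigma$ be independent from $x,x'$ over $C$. Then $w\notin\lambda$, and both $\ell_{xw}$ and $\lambda^w$ realize $\tau$.

The lines $\lambda$ and $\ell_{xw}$ meet exactly in $x$, so $\MR(\lambda,\ell_{xw}/C)=2k+k+k=4k$. By Lemma~\ref{lem:basic} c), the lines $\lambda$ and $\lambda^w$ are disjoint and determine $w$, so $\MR(\lambda,\lambda^w/C)=4k$ as well. We have found two independent pairs of realizations of $\tau$, of which one meets and the other does not. This contradicts the stationarity of $\tau$.
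\end{proof}

\subsection{Counting transversals}

\begin{proposition}\label{prop:count}
Suppose $k<n\leq3k$. Then either $\xi^4=\xi^2$, or $n=3k$ and $\xi^5=\xi^3$.
\end{proposition}
\begin{proof}
Choose successively, each generically over the previous choices, two points $x,y$, a point $p\in\ell_{xy}$, a line $\pi$ through $x$ and a line $\mu$ through $y$. As $n>k\geq1$, the pair $(x,y)$ is a transversal of $(p,\pi,\mu)$, and
\begin{equation}\label{eq:total}
\MR(p,\pi,\mu,x,y)=2n+k+2(n-k)=4n-k.
\end{equation}
Put $p^*=xpy$. By Lemma~\ref{lem:mirror} a), both assertions remain true with $p^*$ in place of $p$. After exchanging $p$ and $p^*$ if necessary, we may assume
\begin{equation}\label{eq:sym}
\MR(p^*,\pi,\mu)\geq\MR(p,\pi,\mu).
\end{equation}
Let $f=\MR(x,y/p,\pi,\mu)$. Since $\MR(p,\pi,\mu)\leq n+2(2n-2k)$, equation \eqref{eq:total} gives $f\geq 3k-n$.

\medskip\noindent\emph{Case 1: $f\geq1$.}
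Let $(x',y')$ have the same type as $(x,y)$ over $p,\pi,\mu$ and be independent from $(x,y)$ over these parameters. It is a different transversal of $(p,\pi,\mu)$. Put $a=x'x$ and $b=yy'$. By Lemma~\ref{lem:mirror} b), these translations determine $\pi$ and $\mu$, and $q=p^*ba$ is a point. Over $x,y$, the point $p^*$ is interdefinable with $p$, and $(a,b)$ with $(x',y')$. Using \eqref{eq:sym} and \eqref{eq:total} we get
\begin{align*}
\MR(p^*,a,b)&=\MR(p^*,\pi,\mu)+\MR(a,b/p^*,\pi,\mu)\\
&\geq\MR(p,\pi,\mu)+\MR(x',y'/p,\pi,\mu,x,y)\\
&=\MR(p,\pi,\mu)+f=4n-k.
\end{align*}
Now $b=p^*qa^{-1}$, so $(p^*,q,a^{-1})$ has rank at least $4n-k$. This is the rank of $Q\times Q\times S$. Hence the triple is generic in that set, and $b\models\xi^4$. But $b\in S$, the set $S$ has degree $1$, and $\MR(\xi^4)\geq\MR(\xi^2)=\MR(S)$. Thus $\xi^4=\xi^2$.

\medskip\noindent\emph{Case 2: $f=0$.}
Then $n=3k$ and $\MR(p,\pi,\mu)=4n-k$. Choose $(a,b)\in\pi^\sq\times\mu^\sq$ generic over all previous choices. Since $a$ and $b$ determine their axes,
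\[ \MR(a,p,b)=4n+k=5n-2k=\MR(S\times Q\times S). \]
Hence $apb\models\xi^5$. On the other hand, $x'=ax$ and $y'=yb$ are points, and
\[ apb=x'p^*y'. \]
The triple $(a,p,b)$ is definable from $x',p^*,y',x,y$. As $p^*,x,y$ are distinct points on a line, $\MR(x,y/p^*)\leq n+k$. It follows that $\MR(x',p^*,y')\geq(4n+k)-(n+k)=3n$. So $apb\models\xi^3$, and $\xi^5=\xi^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n=k$, then there is only one line, because $Q$ has degree $1$ and distinct lines share at most one point. This line is $G$-invariant and hence equals $Q$. So $N=S$ and we are done.

Let $n>k$. If $\xi^4=\xi^2$, then by Lemma~\ref{lem:stab} the group $N$ is definable and connected of rank $2n-k$. Otherwise Proposition~\ref{prop:count} gives $n=3k$ and $\xi^5=\xi^3$. Then $\xi^6=\xi^4$, so again $N$ is definable and connected. By Proposition~\ref{prop:plane},
\[ \MR(N)=\MR(\xi^4)\leq\MR(\xi^5)=\MR(\xi^3)<3n-3k=2n. \qedhere \]
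\end{proof}

\section{Splitting Frobenius groups of finite Morley rank}

Throughout this section $H<G$ is a connected Frobenius group of finite Morley rank. The complement $H$ is then definable and connected, and its conjugates cover a generic subset of $G$ \cite[Section 6]{CT}.

\subsection{Groups of odd type}

Suppose that $H$ contains an involution $i$. We use the following facts from \cite[Section 6.1 and Theorem 1.1]{CT}. We have $H=\Cen(i)$, and the involutions of $G$ form a single conjugacy class $J$ of degree $1$. In particular, a nontrivial element of $G$ centralizes at most one point. The class $J$ is a mock hyperbolic reflection space with infinite lines, and $H<G$ splits if there is only one line.

Let $n=\MR(J)$ and let $k$ be the rank of the line through a generic pair of points. The lines of rank $k$ make $J$ a generic mock hyperbolic reflection space. Let $S$ be its set of translations. If $n=k$, then $J$ is a line, as we saw above. So $n>k$ whenever $H<G$ does not split.

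\begin{lemma}\label{lem:nongeneric}
Suppose $n>k$. Then every connected definable subgroup $M$ containing $S$ has rank greater than $2n-k$. In particular, $\MR(H)>n-k$.
\end{lemma}
\begin{proof}
We argue as in \cite[Theorem 6.10]{CT}. If $\MR(M)=2n-k$, then $M\cap\Cen(x)$ has rank at least $n-k>0$ for every $x\in J$. The sets $(M\cap\Cen(x))\setminus\{1\}$ are pairwise disjoint, so their union is generic in $M$. By Lemma~\ref{lem:basic} d) it is disjoint from the generic subset $S$, which contradicts connectedness. For the last assertion take $M=G$ and use $\MR(G)=n+\MR(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
a) Suppose that $H<G$ does not split. If $n<3k$, then the group $N$ of Theorem~\ref{thm:main} contradicts Lemma~\ref{lem:nongeneric}. So $n\geq3k$, and $\MR(G)>2n-k\geq5k$ by the same lemma.

b) Sharp $2$-transitivity gives $\MR(G)=2n$, and simplicity gives $\langle J^\sq\rangle=G$. By Theorem~\ref{thm:main} this is impossible for $n\leq3k$.
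\end{proof}

\subsection{Groups of odd type with nilpotent complement}

The splitting criterion \cite[Proposition 6.17]{CT} requires an infinite group normalizing all generic lines through $i$. For central elements of $H$, one element and one line suffice.

\begin{proposition}\label{prop:central}
Suppose that $H<G$ has odd type and does not split. If $\lambda$ is a line of rank $k$ through $i$, then $Z(H)\cap N_H(\lambda)=\{1,i\}$.
\end{proposition}
\begin{proof}
For $z\in Z(H)$ and $x=i^g$ put $z_x=z^g$. This does not depend on the choice of $g$, and $i_x=x$. Let $z\neq1$, and let $x\neq y$ be points with midpoint $m$. Then $z_y=mz_xm$, so
\begin{equation}\label{eq:mid}
z_xz_y^{-1}=(z_xmz_x^{-1})\,m.
\end{equation}
Since $z_x$ does not centralize $m$, this is a nontrivial translation of the full space $J$, and its axis contains $m$.

Assume that $t\in Z(H)\setminus\{1,i\}$ normalizes $\lambda$. From now on $z\in\{t,it\}$, so that $z$ and $iz$ are nontrivial. Let $\Gamma$ be the set of conjugates of $\lambda$. Any two points of a line are conjugate under a point of that line. Hence $z_x$ normalizes $\gamma$ whenever $x\in\gamma\in\Gamma$. For distinct points $x,p$ of such a line $\gamma$ put
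\[ s_z(x,p)=z_xz_p^{-1}p=z_x(iz)_p^{-1}. \]
By \eqref{eq:mid} this is a point of $\gamma\setminus\{p\}$. Moreover $s_t(x,p)\neq s_{it}(x,p)$. Indeed, $s_{it}(x,p)=x\,s_t(x,p)\,p$, so equality would mean that $t_x(it)_p^{-1}$ conjugates $x$ to $p$. But its first factor fixes $x$ and its second factor fixes $p$, so this would force $x=p$.

Let $Y$ be the set of triples $(p,x,y)$ of distinct points such that $\ell_{px}$ and $\ell_{py}$ are distinct members of $\Gamma$. We claim that $(x,y)$ leaves at most two possibilities for $p$. Fix $(p,x,y)\in Y$, let $m$ be the midpoint of $x$ and $y$, and let $\nu_z$ be the axis of
\[ z_xz_y^{-1}=s_z(x,p)\,s_z(y,p). \]
As $s_z(y,p)\notin\ell_{px}$, the line $\nu_z$ meets $\ell_{px}$ exactly in $s_z(x,p)$. Therefore $\nu_t\neq\nu_{it}$, and $\nu_t\cap\nu_{it}=\{m\}$ by \eqref{eq:mid}. Suppose that also $(p',x,y)\in Y$ with $p'\neq p$. Then $s_z(x,p')\in\nu_z$, and so
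\[ (iz)_p(iz)_{p'}^{-1}=s_z(x,p)\,s_z(x,p')\in\nu_z^\sq. \]
By \eqref{eq:mid}, the midpoint of $p$ and $p'$ lies on both $\nu_t$ and $\nu_{it}$. Thus $p'=p^m$. This proves the claim, and hence $\MR(Y)\leq2n$.

On the other hand, $\Cen(p)$ acts freely on $J\setminus\{p\}$ and preserves the union of the lines of $\Gamma$ through $p$. So this union has rank at least $\MR(H)$. We have $\MR(H)>n-k$ by Lemma~\ref{lem:nongeneric} and $n\geq3k$ by Theorem~\ref{thm:odd}. Removing one line therefore does not lower the rank of the union, and
\[ \MR(Y)\geq n+2\,\MR(H)>3n-2k>2n, \]
a contradiction.
\end{proof}

We need three known results.
\begin{itemize}
\item Zilber's Field Theorem \cite[Theorem 9.1]{BN}: if an infinite abelian group $T$ acts definably and faithfully on an infinite $T$-minimal abelian group $B$, then $B\cong L_+$ for an interpretable field $L$, and $T$ acts as a subgroup of $L^*$.
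\item A \emph{pseudo-torus} is a definable divisible abelian group with no definable quotient definably isomorphic to the additive group of an interpretable field. In a connected nilpotent group of finite Morley rank every pseudo-torus is central \cite{Fr09}.
\item If $L$ is a field of finite Morley rank and positive characteristic, then every definable subgroup of $L^*$ is the definable hull of its torsion. This follows from \cite{Wa01}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
The lines of rank $k$ through $i$ form a set of rank $n-k<\MR(H)$. So if $\lambda$ is one of them, $N_H(\lambda)$ is infinite. Let $T$ be a minimal infinite definable subgroup of $N_H(\lambda)$. It is connected and abelian. By Proposition~\ref{prop:central} it is not central in $H$, so $H$ is not abelian.

The group $T$ acts freely on $\lambda^\sq\setminus\{1\}$. Applying the Field Theorem to a $T$-minimal subgroup of $\lambda^\sq$, we embed $T$ definably into $L^*$ for an interpretable field $L$. In particular, $T$ is divisible.

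If $H$ is nilpotent, then $T$ is not a pseudo-torus. By minimality, $T/F\cong K_+$ for a finite subgroup $F$ and an interpretable field $K$. As $K_+$ is divisible, $K$ has characteristic $0$. So $F$ is the torsion subgroup of $T$, which is divisible and therefore trivial. Thus $K_+\cong T\leq L^*$. Since $T$ is torsion-free, $L$ has characteristic $0$.
\end{proof}

\subsection{Groups of degenerate type}

Now suppose that $G$ has no involutions and that $H$ is abelian. Put $n=\MR(G)$ and $k=\MR(H)$. Then $G$ is uniquely $2$-divisible and centerless, and $\Cen(h)=H$ for all $h\in H\setminus\{1\}$. We describe the reflection space of \cite[Section 4]{CT} in terms of permutations of $G$.

Let $\mathcal G$ be the group of all maps $x\mapsto ux^{\pm1}v^{-1}$ with $u,v\in G$. We identify $x\mapsto uxv^{-1}$ with $(u,v)\in G\times G$. The involution $r_g\colon x\mapsto gx^{-1}g$ has $g$ as its only fixed point, and $\varphi r_g\varphi^{-1}=r_{\varphi(g)}$ for $\varphi\in\mathcal G$. So $Q=\{r_g:g\in G\}$ is a conjugacy class, which we identify with $G$. Let $\Lambda=\{uHv:u,v\in G\}$.

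\begin{lemma}\label{lem:degspace}
The pair $(Q,\Lambda)$ is a generic mock hyperbolic reflection space of rank $n$ with lines of rank $k$, and $\langle Q^\sq\rangle=\{(u,v):uv\in G'\}$.
\end{lemma}
\begin{proof}
By transitivity it suffices to check Definition~\ref{def:mock} for the point $1$ and the line $H$. For $h\in H\setminus\{1\}$, the map $r_gr_1r_h\colon x\mapsto ghx^{-1}hg$ lies in $Q$ exactly when $gh=hg$, that is, when $g\in H$. This gives a). Condition b) holds because $r_g(1)=g^2$. If $gHg=g_1Hg_1$ with $g\neq g_1$, then $g_1^{-1}g$ and $gg_1^{-1}$ are nontrivial elements of $H$ which are conjugate under $g$. So $g\in H$, which gives c). The space is generic because the conjugates of $H$ cover a generic subset of the connected group $G$.

The group $\langle Q^\sq\rangle$ is generated by the elements $r_gr_1=(g,g^{-1})$. These lie in the subgroup $\{(u,v):uv\in G'\}$, and they generate it because
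\[ (g,g^{-1})(h,h^{-1})((gh)^{-1},gh)=(1,g^{-1}h^{-1}gh)\quad\text{for all }g,h\in G. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
The group $G'$ is definable and connected, and $\langle Q^\sq\rangle$ has rank $n+\MR(G')$ by Lemma~\ref{lem:degspace}. If $n\leq3k$, then Theorem~\ref{thm:main} gives $\MR(G')<n$. This proves b).

Assume $n<3k$. Then $\MR(G')=n-k$. If $1\neq h\in H\cap G'$, then the conjugacy classes of $h$ and $h^{-1}$ are both generic in $G'$, so they coincide. As $H$ is abelian and malnormal, this gives $h=h^{-1}$, which is impossible. Hence $H\cap G'=1$, and $G=G'\rtimes H$ by rank and connectedness.

We show that $G'$ is $H$-minimal. Let $M\leq G'$ be infinite, definable, connected and $H$-invariant. Since $H$ acts freely on $M\setminus\{1\}$, we have $\MR(M)\geq k$. Suppose that $h\in H\setminus\{1\}$ normalizes a coset $gM$ with $g\in G'$. Then $h^g\in hM$. Both $h$ and $h^g$ have trivial centralizer in $M$, so their $M$-conjugacy classes are generic in $hM$ and coincide. Thus $g\in HM\cap G'=M$. This shows that $H$ acts freely on the nontrivial cosets of $M$ in $G'$. If $M\neq G'$, we get $n-k\geq2k$, contrary to assumption.

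If $G'$ is solvable, it is therefore abelian, and the Field Theorem completes the proof.
\end{proof}

\section{Further remarks}

The threshold $3k$ is where the count of transversals stops. In real hyperbolic $3$-space we have $n=3$ and $k=1$, and the translations form a set of dimension $5$ which generates a group of dimension $6$. So the conclusion of Theorem~\ref{thm:main} a) at $n=3k$ cannot follow from additivity of dimension alone.

We have not proved that all Frobenius groups of finite Morley rank split. In particular, the sharply $2$-transitive groups of rank $8$ and $10$ left open in \cite{CT} have $k=1$ and $n\in\{4,5\}$, and they lie outside our range. At $n=3k$, Theorem~\ref{thm:main} leaves the possibilities $2n-k\leq\MR(N)\leq 2n-1$, which determines $\MR(N)$ only for $k=1$.

\begin{question}
Does $n=3k$ imply $\MR(N)=2n-k$?
\end{question}

A positive answer would extend the splitting assertions of Theorems~\ref{thm:odd} and~\ref{thm:deg} to $n=3k$.

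\end{document}
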